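\documentclass{amsart}
\usepackage{amssymb,latexsym}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\WW}{\mathcal{W}}
\newcommand{\sn}[1]{\langle #1\rangle}

\begin{document}

\title[maximal rank for $k$-gonal curves]
{Embeddings of general $k$-gonal curves in projective spaces: maximal rank in all degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Embed a general $k$-gonal curve $X$ of large genus by a general element of any irreducible component of $W^r_d(X)$. The spans of the divisors of the pencil sweep out a variety $S$, which is $\PP^r$ or a rational normal scroll. If $\dim S\ge 4$, we prove that $X$ has maximal rank in $S$, except for one explicit family of components. For that family maximal rank fails.
\end{abstract}

\maketitle

\section{Introduction}\label{S1}

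Let $S\subseteq \PP^r$ be an integral variety with homogeneous coordinate ring $\bigoplus A_n$. We say that a curve $X\subset S$ has {\it maximal rank in $S$} if each restriction map $A_n\to H^0(X,\OO_X(n))$ is injective or surjective. The Maximal Rank Conjecture predicted this for $S=\PP^r$, $r\ge 3$, and a general embedding of a curve with general moduli. It was proved for rational space curves in \cite{h}, for space curves and non-special curves in \cite{be1,be2}, for $n=2$ in \cite{b} and \cite{jp}, and in general by E. Larson (\cite{l}). We study the same question for curves of fixed gonality.

Let $\pi :X\to \PP^1$ be a general cover of degree $k$ and genus $g\ge 2$. The Brill-Noether theory of $X$ is known (\cite{p}, \cite{jr}, \cite{cj}, \cite{hl}, \cite{llv}). The scheme $W^r_d(X)$ usually has several components, which are distinguished by the vector bundle $\pi_*L$. We use the following facts about a vector bundle $E$ of rank $k$ on $\PP^1$, with $u:=h^1(\mathrm{End}\,E)$.
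\begin{itemize}
\item[(F1)] The locus of all $L\in \mathrm{Pic}(X)$ with $\pi_*L\cong E$ is empty if $u>g$. Otherwise it is non-empty and smooth of pure dimension $g-u$, and at its points $H^1(\OO_X)\to H^1(\mathrm{End}\,E)$ is surjective (\cite{hl}).
\item[(F2)] If $u\le g$, exactly one component of the space of these triples $(X,\pi ,L)$ dominates the Hurwitz space (\cite{llv}).
\item[(F3)] Its general $L$ is very ample if $h^0(E)\ge 4$ and $E$ has at least three summands of non-negative degree (\cite{cjllv}).
\end{itemize}

Write $E=F\oplus F'$, where $F$ is the sum of the summands of non-negative degree. Call $E$ {\it admissible} if $F$ and $F'$ are both balanced. If $L$ is general in a component of $W^r_d(X)$ and $d\le g+r$, then $\pi_*L$ is admissible and $h^0(L)=r+1$ (\cite{cj}, \cite{hl}). For admissible $E$ set $a:=\mathrm{rank}(F)-1$, $\ell :=\deg F$, $s:=h^1(E)$ and $\rho :=g-u$. Then
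\begin{equation}\label{eq1}
r=a+\ell ,\qquad g=(k-a-1)\ell +(a+1)s+\rho ,\qquad d=g+r-s .
\end{equation}
The map given by $|L|$ factors through $\PP(F)$. Let $S\subseteq \PP^r$ be the image of $\PP(F)$. If $\ell \le 1$, then $S=\PP^r$. If $\ell \ge 2$, then $S$ is a rational normal scroll of dimension $a+1$ and degree $\ell$. In all cases $A_n=H^0(\mathrm{Sym}^nF)$ has dimension
$$h(n):=\binom{n+a}{a}\Big(1+\frac{n\ell}{a+1}\Big).$$
The equations of $S$ are forced on $X$ by the pencil. Hence the natural question is whether $X$ has maximal rank in $S$.

\begin{theorem}\label{i1}
Fix integers $k\ge 3$ and $r\ge 3$. There is an integer $g_0$ with the following property. Let $\pi :X\to \PP^1$ be a general cover of degree $k$ and genus $g\ge g_0$. Let $E$ be admissible, with $h^0(E)=r+1$, $a\ge 2$ and $\rho \ge 0$. Embed $X$ by a general $L$ such that $\pi_*L\cong E$.
\begin{itemize}
\item[(i)] If $\ell \ne 1$ and $\dim S\ge 4$, then $X$ has maximal rank in $S$, and
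$$h^0(\PP^r,\mathcal{I}_X(n))=\binom{n+r}{r}-\min \{h(n),\,nd+1-g\}\quad \text{for all } n\ge 2 .$$
For $\ell =0$ the integer $g_0$ may be chosen independently of $k$.
\item[(ii)] If $\ell =1$, then $X$ does not have maximal rank in $S=\PP^r$.
\end{itemize}
\end{theorem}

For $\ell =0$ the integer $\rho$ is the classical Brill-Noether number. Thus for $r\ge 4$ and all but finitely many pairs $(d,g)$ in the Brill-Noether range with $d\le g+r$, the Hilbert function found in \cite{l} is already attained by curves of gonality at most $r+2$. We do not use \cite{l}. We do not compute $g_0$, and we leave open the case $\dim S=3$, $\ell \ne 1$.

The inductions in \cite{be1}, \cite{be2} and \cite{l} put part of the curve in a quadric or a hyperplane, and they do not control the gonality. We degenerate $X$ instead to a relatively small curve $Y$ together with many chains of rational normal curves, each in a fiber of $\PP(F)$. Attaching rational normal curves is an idea of Sernesi (\cite{se}), also used in \cite{b}. The main step is Lemma \ref{e9}: modulo $Y$, the conditions imposed by a chain form a semistable family of subspaces. This gives the expected rank in degree $n$ up to $O(n^2)$, by a variant of the stationarity argument of Taveira Blomenhofer and Casarotti (\cite{tc}; compare \cite{ad}). We remove the error by applying Rado's theorem (\cite{ra}) to moving embedded points. Embedded points were used for postulation problems in \cite{h}, and Lemma \ref{e8} is in the spirit of Green's restriction theorem (\cite{gr}).

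The base field is $\mathbb{C}$.

\section{Proof of Theorem \ref{i1}}\label{S2}

For a given $r$ there are finitely many pairs $(a,\ell )$. Until the last step of the proof we fix $k,a,\ell$ with $\ell \ne 1$ and $\sigma :=\dim S\ge 4$. Hence $a\ge 3$. A {\it constant} is a positive number depending only on $k,a,\ell$.

A {\it ruling} is the image in $S$ of a fiber of $\PP(F)\to \PP^1$. If $\ell =0$, every ruling equals $S$. If $\ell \ge 2$, two distinct rulings meet exactly in the vertex of $S$, which is empty or has codimension at least $2$ in each ruling.

Let $T$ be the relative tangent bundle of $\PP(F)\to \PP^1$. Take a smooth connected curve $X$ of genus at least $2$ and a map $\phi :X\to \PP(F)$ inducing a cover $\pi$ of degree $k$. Set $L:=\phi^*\OO(1)$. We call $\phi$ {\it good} if $H^1(\phi^*T)=0$, the map $H^0(F)\to H^0(L)$ is bijective, and a general fiber of $\pi$ spans the corresponding fiber of $\PP(F)$. Its invariants $(s,\rho )$ are defined by (\ref{eq1}).

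For each admissible $E=F\oplus F'$ and each $\rho \ge 0$ with $g\ge 2$, consider the maps given by a general triple as in (F2) and an isomorphism of $F$ with the non-negative part of $\pi_*L$. Let $\WW(s,\rho )$ be the closure of their set in the space of stable maps to $\PP(F)$. It is irreducible. The rank of $A_n\to H^0(\phi^*\OO(n))$ is lower semicontinuous on it.

\begin{lemma}\label{e1}
A general element of $\WW(s,\rho )$ is good. Every good map with invariants $(s,\rho )$ belongs to $\WW(s,\rho )$.
\end{lemma}

\begin{proof}
By the relative Euler sequence, $H^1(\phi^*T)$ is the cokernel of $H^1(\OO_X)\to H^1(F^\vee \otimes \pi_*L)$. Hence (F1) gives the first assertion.

A good map deforms along with any deformation of $\pi$, and goodness is open. So we may assume that $\pi$ is general and that $\phi$ is general in its component of the space of maps over $\pi$. The map $F\to \pi_*L$ is injective, and it is bijective on global sections. Hence $\pi_*L=F\oplus F''$, where all summands of $F''$ are negative. The component has dimension $\chi (\phi^*T)=\rho +h^0(\mathrm{End}\,F)-1$. Thus $L$ moves in a family of dimension $\rho$. By (F1) this dimension is at most $\rho -h^1(\mathrm{End}\,F'')$. Hence $F''$ is balanced, and we apply (F2).
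\end{proof}

A {\it frame} of size $f\in \{a+1,a+2\}$ is an ordered set of $f$ points in linearly general position in a fiber of $\PP(F)$. A frame {\it on} a good curve is a frame contained in an unramified fiber of $\pi$. For a general $X\in \WW(s,\rho )$ the monodromy of $\pi$ is the full symmetric group. Hence, if $f\le k$, any $f$ points of a general fiber form a frame, and the frames of size $f$ on $X$ form an irreducible curve. We say that $\WW(s,\rho )$ {\it passes through $N$ general frames} of size $f$ if $N$ general frames on a general $X$ form a general $N$-tuple of frames.

Fix $f_1\ge \cdots \ge f_M$ in $\{a+1,a+2\}$ and a frame $p^1$ of size $f_1$. A {\it chain} on $p^1$, of length $M$ and type $(f_1,\dots ,f_M)$, consists of rational normal curves $R_1,\dots ,R_M$ of the fiber and frames $p^2,\dots ,p^M$ of sizes $f_2,\dots ,f_M$, with $p^i\subset R_i$ and $p^{i+1}\subset R_i\setminus p^i$. We glue $R_i$ to $R_{i+1}$ along $p^{i+1}$. The chains of a given type on $p^1$ form an irreducible family. We sometimes also mark a {\it final frame} $p^{M+1}\subset R_M\setminus p^M$ of size at most $f_M$. Set $\gamma :=a+3$.

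\begin{lemma}\label{e2}
{\rm (i)} A general rational normal curve through a frame $p$ meets a given closed subset of codimension at least $2$ of the fiber only in points of $p$. It is not tangent to given lines at the points of $p$.

{\rm (ii)} Fix a chain up to the frame $p^i$ and continue it in a general way. Then $p^{i+a+2}$ is a general frame of the fiber. In particular, $R_{j+\gamma}$ is general even after $R_1,\dots ,R_j$ are fixed.
\end{lemma}

\begin{proof}
For (i) we argue as in \cite{b}, Lemma 1. Adding a general point, we may assume that $p$ has size $a+2$. The curves through $p$ form an irreducible family of dimension $a-1$. At most one of them contains a given further point, and at most one has a given tangent line at a given point of $p$. This gives (i).

For (ii) we may allow consecutive frames to intersect, since the family remains irreducible. Any $a+3$ points in linearly general position lie on a rational normal curve. So at each step we may replace one point of the frame by a general point.
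\end{proof}

\begin{lemma}\label{e3}
Attach chains to a good curve $Y\in \WW(s,\rho )$ at frames on $Y$ lying in distinct fibers. Suppose that the entry $a+2$ occurs $s'$ times in their types and the entry $a+1$ occurs $t'$ times. Then the union belongs to $\WW(s+s',\rho +at')$. If there are $N$ chains, all of length $a+2$ and type $(f,\dots ,f)$, then this family passes through $N$ general frames of size $f$.
\end{lemma}

\begin{proof}
We prove that the union, with any choice of final frames, is a limit of good curves with frames on them. We use induction on $s'+t'$.

Let $R$ be the first curve of one of the chains, attached at $p\subset \pi^{-1}(0)$. Enlarge the next frame to a set $q\subset R\setminus p$ with as many points as $p$. Let $\psi$ be a rational function on $R$ with divisor $q-p$. At each point of $p$ use the coordinates $\pi$ on $Y$ and $1/\psi$ on $R$, and smooth the node by the equation $\pi \cdot (1/\psi )=t$. The functions $\pi$ and $t\psi$ glue to a cover $\pi_t:Y_t\to \PP^1$ of degree $k$. The fiber $\pi_t^{-1}(0)$ is unramified and contains $q$.

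Since $T|_R\cong \OO_{\PP^1}(a+1)^{\oplus a}$, we have $H^1(T|_R(-p))=0$, and hence $H^1(T|_{Y\cup R})=0$. So the map $Y\cup R\to \PP(F)$ extends to maps $Y_t\to \PP(F)$ over $\pi_t$. A section of $\OO(1)$ on $Y\cup R$ vanishing on $Y$ is zero. Hence $Y_t$ is good for small $t\ne 0$. Its invariants are $(s+1,\rho )$ if $p$ has size $a+2$, and $(s,\rho +a)$ otherwise.

Move the rest of this chain, and the other chains, to the nearby frames on $Y_t$ by projectivities tending to the identity. The inductive assumption applied to $Y_t$ proves our claim. Now use Lemma \ref{e1} and Lemma \ref{e2}(ii).
\end{proof}

By Lemma \ref{e2}(i) a general chain is an embedded nodal curve. We need some of its flat limits.

\begin{lemma}\label{e4}
Fix a frame and a type of length $M\ge 8\gamma$. There is an irreducible family of pairs of schemes $B^-\subset B^+$ with the following properties.
\begin{itemize}
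\item[(i)] Both schemes are supported on a chain. They coincide with it, and it is embedded, away from one point $P\notin R_1\cup \dots \cup R_\gamma$.
\item[(ii)] $\mathcal{I}_{B^-}/\mathcal{I}_{B^+}\cong \OO_P^{\oplus 2}$, and every scheme strictly between $B^-$ and $B^+$ is a flat limit of embedded chains on the given frame.
\item[(iii)] The construction commutes with projectivities.
\end{itemize}
\end{lemma}

\begin{proof}
Let $P$ be a general point of $R_{M-6\gamma}$. Require $R_{M-3\gamma}$ to contain $P$. If $a=3$, require also that $R_M$ contains $P$. Make all other choices general.

We first check that no other intersections are created. Let $R_i$ be one of the curves required to contain $P$. By Lemma \ref{e2}(ii) it is a general rational normal curve through $P$, even after the curves $R_j$ with $j\le i-\gamma$ are fixed. So it meets them only at $P$, with a general tangent line. Also $p^{i-\gamma}$ is general after $P$ is fixed. Hence $P$ is general with respect to $R_{i-\gamma},\dots ,R_{i-1}$ and $p^i$, and Lemma \ref{e2}(i) applies to $R_i$ and these curves. Let $I$ be the ideal at $P$ of the reduced union.

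Assume $a\ge 4$. Move the point through which $R_{M-3\gamma}$ passes in a direction $w$ not in the plane spanned by the two tangent lines. The flat limit has ideal $\{G\in I: dG_P(w)=0\}$. Let $B^-$ be the reduced union. Define $B^+$ by imposing $dG_P(w)=0$ for two general directions $w$.

Assume $a=3$. Choose analytic coordinates $x,y,z$ in which the three branches are the axes, so that $I=(xy,xz,yz)$. Keep the first branch fixed. Make the other two pass through $t(0,0,\lambda_3)$ and $t(\lambda_1,\lambda_2,0)$, where $\lambda_1\lambda_2\lambda_3\ne 0$. After dividing the coordinates by $t$, the branches tend to three skew lines. The only quadric containing these lines has leading form
$$Q=\lambda_3xy-\lambda_2xz+\lambda_1yz.$$
Suppose that a holomorphic family of functions $G_t$ vanishes on the moving branches. The coefficient of $t^2$ in $G_t(tx,ty,tz)$ vanishes on the three lines. So the quadratic part of $G_0\in I$ is a multiple of $Q$. This condition has colength $2$ in $I$. The limit ideal also has colength $2$ in $I$, because the Euler characteristic is constant. Hence the limit ideal consists of all $G\in I$ whose quadratic part lies in $\mathbb{C}Q$.

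By closure, this ideal is a limit for every non-zero $Q\in \sn{xy,xz,yz}$. Define $B^-$ by requiring the quadratic part of $G\in I$ to lie in $\sn{xz,yz}$, and $B^+$ by requiring it to vanish.
\end{proof}

We call $R_1\cup \dots \cup R_\gamma$ the {\it tail} of $B^\pm$. The other components, with the scheme structure at $P$, form its {\it core}.

Consider an irreducible family of $b$-dimensional subspaces $B$ of a vector space $V$ of dimension $v$, with $b>0$. For $W\subseteq V$ let $c(W)$ be the dimension of $W\cap B$ for a general $B$. We have
\begin{equation}\label{eq2}
c(W+W')+c(W\cap W')\ge c(W)+c(W').
\end{equation}
We call the family {\it semistable} if $c(W)\le (b/v)\dim W$ for all $W$.

\begin{lemma}\label{e5}
In a semistable family, $N$ general members are linearly independent if $Nb\le v-b^2$, and they span $V$ if $Nb\ge v+2b^2$. In all cases their sum has dimension at least $\min \{Nb,\,v-2b^2\}$.
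\end{lemma}

\begin{proof}
For general members $B_i$ set $\delta_j:=\dim B_0\cap (B_1+\dots +B_j)$. This sequence is non-decreasing and bounded by $b$.

Suppose $\delta_j=\delta_{j+1}=\delta$. Then $B_0\cap (B_1+\dots +B_{j+1})$ does not change if we omit any one summand. Hence $B_0\cap (B_1+\dots +B_j)$ depends only on $B_0$. Call it $J(B_0)$, and let $W$ be the span of the spaces $J(B)$ for general $B$.

The sum of any $j$ general members contains $W$. Hence $B_0\cap W=J(B_0)$, and $B_0,\dots ,B_j$ are independent modulo $W$. Therefore
$$\dim (B_1+\dots +B_j)=\dim W+j(b-\delta )\ge \delta v/b+j(b-\delta ).$$
The left side is at most $jb$ and at most $v$. So $\delta >0$ implies $j\ge v/b$, and $\delta <b$ implies $j\le v/b$.

Thus for $j<v/b$ the sequence increases strictly once it is positive. For $j>v/b$ it increases strictly until it equals $b$. If $\delta_N=b$, semistability gives $B_1+\dots +B_N=V$. This proves the first two assertions. The third follows from the first.
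\end{proof}

Set $V_m:=A_m^\vee$. For a subscheme $Z\subset S$ let $\sn{Z}_m\subseteq V_m$ be the annihilator of the forms vanishing on $Z$. We say that $Z$ is $m$-regular if its ideal sheaf in $\PP^r$ is $m$-regular. In that case $\dim \sn{Z}_m=\chi (\OO_Z(m))$. If $Z\cap Z'$ is finite, then
\begin{equation}\label{eq3}
\mathrm{reg}(Z\cup Z')\le \mathrm{reg}(Z)+\mathrm{reg}(Z').
\end{equation}
Indeed, this bound holds for the product of the two ideal sheaves (\cite{si}), which has finite colength in their intersection.

A {\it homogeneous family} is an irreducible family of one-dimensional subschemes of rulings, with fixed Hilbert polynomial, which is stable under all projective isomorphisms between rulings.

\begin{lemma}\label{e6}
{\rm (i)} Assume $\ell \ge 2$. Take at most $j$ schemes of dimension one which are $j$-regular, lie in distinct rulings and miss the vertex. Their union is $(3j+1)$-regular.

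{\rm (ii)} There is a constant $\kappa$ such that the following holds for any homogeneous family of degree $\tau$ and all sufficiently large $m$. The union of at most $\kappa m^{a-1}/\tau$ general members in a fixed ruling is $m$-regular. So is the union of at most $\kappa m^{\sigma -1}/\tau$ general members in $S$. Both unions are disjoint unions.
\end{lemma}

\begin{proof}
(i) Let $Z$ be one of the schemes and let $i<j$ be the number of the others. Multiply general linear forms vanishing on the other rulings. In this way we get two forms of degree $i$ which vanish on the other schemes and have no common zero on $Z$. Since $H^1(\OO_Z(3j-2i))=0$, they give a surjection $H^0(\OO_Z(3j-i))^{\oplus 2}\to H^0(\OO_Z(3j))$. So every section of $\OO_Z(3j)$ comes from a form vanishing on the other schemes. This gives (i).

(ii) Since $a\ge 3$, general members are disjoint and miss the vertex. Consider the spans in degree $j$ of the members in a fixed ruling $\PP^a$, inside $H^0(\OO_{\PP^a}(j))^\vee$. By (\ref{eq2}) there is a largest subspace maximizing $c(W)-(b/v)\dim W$. It is invariant under $GL_{a+1}$, which acts irreducibly. Hence the family is semistable.

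For large $j$ we have $b\le 2\tau j$, $v\ge j^a/a!$ and $b^2\le v/2$. By Lemma \ref{e5} the union of at most $j^{a-1}/(4\tau \,a!)$ general members is $(j+1)$-regular. This proves the first assertion, and the second one if $\ell =0$. If $\ell \ge 2$, put such a union in each of $j$ rulings, and use (i) and semicontinuity.
\end{proof}

\begin{lemma}\label{e7}
There is a constant $\kappa'$ such that a general $Y\in \WW(s,\rho )$ is embedded in $S$ and $\mathrm{reg}(Y)\le \kappa'(\deg Y)^{1/(\sigma -1)}$.
\end{lemma}

\begin{proof}
Set $\delta :=\deg Y$. Set $\nu :=1$ if $\ell =0$ and $\nu :=\lceil \delta^{1/a}\rceil$ if $\ell \ge 2$. By Lemma \ref{e3}, $Y$ specializes to a general good curve $Y_0$ of bounded genus with at most $\nu$ general chains, each of length at most $1+\delta /\nu$. This union is embedded in $S$ by (F3) and Lemma \ref{e2}(i), and the chains miss the vertex.

In each chain set aside the first $\gamma$ curves, and group the others by their index modulo $\gamma$. By Lemma \ref{e2}(ii) each group is a union of general rational normal curves of the ruling. By Lemma \ref{e6}(ii) and (\ref{eq3}) each chain has regularity $O((\delta /\nu )^{1/(a-1)})=O(\delta^{1/(\sigma -1)})$. Use Lemma \ref{e6}(i) if $\ell \ge 2$, add $Y_0$ by (\ref{eq3}), and apply semicontinuity.
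\end{proof}

\begin{lemma}\label{e8}
Take a homogeneous family of $m_0$-regular schemes of degree $\tau$, where $m_0\ge a$. Fix $m\ge m_0+2a$ and $W\subseteq V_m$. Set $K:=W^\perp \subseteq A_m$, and let $Z$ be a general member.
\begin{itemize}
\item[(i)] Set $x:=\min \{1,\dim (W\cap \sn{Z}_m)/(\tau m)\}$. Then
$$\dim W\ge \big(1-(1-x)^{3/2}\big)\,h(m-m_0).$$
\item[(ii)] If $K\to H^0(\OO_Z(m))$ has rank $\beta$, then $\dim K\le (a\beta /m)^{3/2}h(m)$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $F=\bigoplus \OO(e_i)$ with $e_0\ge \dots \ge e_a$, and set $\bar e:=\ell /(a+1)$. A basis of $A_m$ is given by the monomials $t^\nu x_0^{\mu_0}\cdots x_a^{\mu_a}$ with $\sum \mu_i=m$ and $0\le \nu \le \sum e_i\mu_i$.

For $0\le j\le m$ the number of these monomials with $\mu_0\ge j$ is
$$h_j(m):=\binom{m-j+a}{a}\big(1+je_0+(m-j)\bar e\big).$$
Since $F$ is balanced and $\ell \ne 1$, we have $e_0\le \ell /2$, that is, $e_0-\bar e\le (a-1)\bar e/2$. Set $\xi :=j/(m+a)$. For $m\ge 2a$ we get
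\begin{equation}\label{eq4}
\frac{h_j(m)}{h(m)}\le (1-\xi )^a\Big(1+\frac34(a-1)\xi \Big)\le (1-\xi )^{(a+3)/4}\le (1-\xi )^{3/2}.
\end{equation}

Consider the group generated by the scalings of $t,x_0,\dots ,x_a$ and the substitutions $x_j\mapsto x_j+\lambda x_i$, $i<j$. It is connected and solvable, acts on $S$ and preserves the family. Set $c:=\dim (W\cap \sn{Z}_m)$, which is the corank of $K\to H^0(\OO_Z(m))$. By Borel's fixed point theorem we may replace $K$ by an invariant subspace of the same dimension, with corank at least $c$ and rank at most $\beta$ on a general $Z$.

Now $K$ is spanned by monomials. Let $\Sigma$ be the set of all $x^\mu$ such that some $t^\nu x^\mu$ is in $K$. It spans the restriction of $K$ to a general ruling. It is closed under replacing a factor $x_j$ by $x_i$ with $i<j$. As $Z$ is general, $x_0$ is not a zero divisor on $Z$, and $x_0,x_1$ have no common zero on $Z$.

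(i) Take $0\le i\le m-m_0$ with $i\tau <c$. Suppose that $\Sigma$ contains a monomial with $\mu_0=i$ and $\mu_a\ge m_0$. Then it contains all monomials of $x_0^i(x_0,x_1)^{m-i-m_0}(x_0,\dots ,x_a)^{m_0}$. By the base point free pencil trick they span $x_0^iH^0(\OO_Z(m-i))$. This space has codimension $i\tau <c$, a contradiction.

Hence $K$ contains no product of $x_a^{m_0}$ with a basis monomial of $A_{m-m_0}$ having $\mu_0<c/\tau$. If $c/\tau >m-m_0$, this gives $\dim W\ge h(m-m_0)$. Otherwise apply (\ref{eq4}) in degree $m-m_0$ with $j=\lceil c/\tau \rceil$.

(ii) If $\Sigma$ contains a monomial with $\mu_0=j$, then it contains the monomials of $x_0^j(x_0,x_1)^{m-j}$. These are independent on $Z$, so $j\ge m-\beta +1$. The cases $\beta =0$ and $\beta >m$ are now clear. In the other cases apply (\ref{eq4}) with $j=m-\beta +1$.
\end{proof}

Fix a constant $\epsilon <1/4$ such that
\begin{equation}\label{eq5}
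(1-2\epsilon )^\sigma >0.99\quad \text{and}\quad (z+4\sigma \epsilon )^{3/2}<z\ \text{ for all } z\in [0.01,\,0.99].
\end{equation}

\begin{lemma}\label{e9}
There is a constant $M_0$ such that the following holds for each type $(f_1,\dots ,f_M)$ with $M\ge M_0$ and all sufficiently large $n$. Set $D:=aM$ and $N_0:=\lceil 7h(n)/(Dn)\rceil$. Let $Y$ be a general element of a family $\WW(s,\rho )$ passing through $N_0$ general frames of size $f_1$. Assume $\mathrm{reg}(Y)\le \epsilon n$ and $\chi (\OO_Y(n))\le \epsilon h(n)$. Let $B$ vary among the schemes $B^+$, or among the schemes $B^-$, built on frames on $Y$. Then the images of the general spaces $\sn{B}_n$ in $V_n/\sn{Y}_n$ have dimension $\chi (\OO_B(n))-f_1$ and form a semistable family.
\end{lemma}

\begin{proof}
Take $M_0\ge \max \{8\gamma ,\gamma /\epsilon \}$. All error terms refer to $n\to \infty$ with $M$ fixed.

By Lemma \ref{e2}(ii) the core $B^\circ$ of a general $B$ is a general member of a homogeneous family, which does not depend on $Y$. Its degree is $D-a\gamma \ge D/2$. Together with Lemma \ref{e2}(i), this shows that the scheme $B\cap Y$ is the frame. By (\ref{eq3}) the scheme $Y\cup B$ is $n$-regular. Hence the images have the stated dimension, which we call $b$.

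Set $v:=\dim V_n/\sn{Y}_n$ and $\theta :=b/v$. Then
\begin{equation}\label{eq6}
(1-o(1))\,Dn/h(n)\le \theta \le 2Dn/h(n).
\end{equation}
We write $c$ for the function defined by our family, either on $V_n/\sn{Y}_n$ or on $V_m$. We write $c^\circ$ for the function defined by the cores.

\quad (a) Call a subspace $W$ {\it dense} if $c(W)-c(U)\ge \theta (\dim W-\dim U)$ for all $U\subseteq W$. A dense subspace satisfies $c(W)\ge \theta \dim W$.

If $W$ is dense and $U$ is any subspace, then (\ref{eq2}) gives $c(W+U)-c(U)\ge \theta \dim ((W+U)/U)$. Applying this twice, we see that a sum of two dense subspaces is dense.

Let $\alpha$ be a linear map between two of our spaces which, for each $B$, sends the subspace defined by $B$ into the subspace defined by $B$. If $W$ is dense, then so is $\alpha (W)$. Indeed, take $U'\subseteq \alpha (W)$ and let $U$ be its preimage in $W$. Then $\alpha$ induces an isomorphism $W/U\to \alpha (W)/U'$, and hence $c(\alpha (W))-c(U')\ge c(W)-c(U)$.

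For $G\in A_j$ let $\alpha_G:V_m\to V_{m-j}$ be the transpose of multiplication by $G$. It is a map of this kind. If $G$ vanishes on $Y$, so is the induced map $V_n/\sn{Y}_n\to V_{n-j}$.

\quad (b) Take $(1-2\epsilon )n\le m\le n$ and $W\subseteq V_m$, and set $y:=\dim W/h(m)$. We claim that
\begin{equation}\label{eq7}
c(W)\ge (y-3\sigma \epsilon )Dm\quad \Longrightarrow \quad y<0.01\ \text{ or }\ y>0.99 .
\end{equation}
Indeed, $c^\circ (W)\ge c(W)-a\gamma m-O(1)$. So the number $x$ of Lemma \ref{e8}(i) for the cores is at least $y-4\sigma \epsilon$. That lemma gives $1-y\le (1-y+4\sigma \epsilon )^{3/2}+o(1)$, and we use (\ref{eq5}).

By (\ref{eq6}), and since $h$ is a polynomial of degree $\sigma$, every dense $W\subseteq V_m$ satisfies the hypothesis of (\ref{eq7}).

Now suppose that the family is not semistable. Choose $\overline W\subseteq V_n/\sn{Y}_n$ maximizing $c(\overline W)-\theta \dim \overline W$. It is dense, non-zero and proper. Let $W\subset V_n$ be its preimage. Since $c(W)\ge c(\overline W)\ge \theta (\dim W-\epsilon h(n))$, the hypothesis of (\ref{eq7}) holds for $W$. We exclude both alternatives.

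\quad (c) Assume $\dim W>0.99\,h(n)$. Set $K:=W^\perp$ and $z:=\dim K/h(n)$, so that $0<z<0.01$. The rank of $K$ on a general $B$ is $b-c(\overline W)<\theta \dim K\le 2Dnz$. The same bound holds on the core.

Lemma \ref{e8}(ii) gives $z\le (2aDz)^{3/2}$. Hence $z\ge (2aD)^{-3}$. In Lemma \ref{e8}(i) we have $1-x\le 4z+o(1)$. Hence $z\le 8z^{3/2}+o(1)\le 0.8z+o(1)$. For large $n$ these two bounds are contradictory.

\quad (d) Assume $\dim W<0.01\,h(n)$. The ideal of $Y$ is generated in degrees at most $\lfloor \epsilon n\rfloor$, and $W\ne \sn{Y}_n$. Hence there is a form $G$ of degree $\lfloor \epsilon n\rfloor$ vanishing on $Y$ with $U_0:=\alpha_G(W)\ne 0$. Define
$$U_{j+1}:=\sum_{G\in A_{2\gamma}}\alpha_G(U_j),$$
as long as the degree stays at least $(1-2\epsilon )n$. These spaces are non-zero, and they are dense by step (a).

Each $U_j$ has $y<0.01$. For $U_0$ this follows from (\ref{eq7}). To pass from $U_j$ to $U_{j+1}$, add the summands one at a time. All partial sums are dense, and each summand increases $y$ by less than $0.02$. By (\ref{eq7}) the value of $y$ stays below $0.01$.

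The number of spaces $U_j$ grows linearly with $n$, and their dimensions are at most $h(n)$. Hence there are two consecutive ones, $U\subseteq V_m$ and $U'\subseteq V_{m-2\gamma}$, with $\dim U'\le 1.05\dim U$.

Take a general $B$ and a general $G\in A_{2\gamma}$ vanishing on its tail. Rational normal curves are cut out by quadrics, so $G$ vanishes on no other curve of the chain. Hence $Z:=B\cap \{G=0\}$ has degree $a\gamma$. The map $\alpha_G$ sends $\sn{B}_m$ into $\sn{B^\circ}_{m-2\gamma}$, and for large $m$ its kernel on $\sn{B}_m$ is $\sn{Z}_m$. Therefore
\begin{equation}\label{eq8}
\theta \dim U\le c(U)\le c^\circ (U')+\dim (U\cap \sn{Z}_m).
\end{equation}

Apply Lemma \ref{e8}(i) to $U'$. It gives $x<0.02$, and in this range $1-(1-x)^{3/2}\ge 1.4\,x$. By (\ref{eq5}) and (\ref{eq6}) we obtain
$$c^\circ (U')\le 0.73\,\theta \dim U'\le 0.77\,\theta \dim U.$$

Now take $N_0$ general schemes $Z$ as above. Since $N_0$ general frames on $Y$ are general frames, these schemes are general members of a homogeneous family of degree $a\gamma$. This degree does not depend on $M$. So if $M_0$ is large enough, then $N_0\le \kappa m^{\sigma -1}/(a\gamma )$. By Lemma \ref{e6}(ii) the spans of the $N_0$ schemes are independent. Hence
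$$\dim (U\cap \sn{Z}_m)\le (\dim U)/N_0\le 0.15\,\theta \dim U.$$
The last two estimates contradict (\ref{eq8}).
\end{proof}

\vspace{0.3cm}

\qquad {\emph {Proof of Theorem \ref{i1}.}} We prove part (i) in steps (a)--(d) and part (ii) in step (e).

\quad (a) By (\ref{eq1}) we have $3g/4\le d\le g+r$. Hence $h^1(L^{\otimes n})=0$ for $n\ge 3$. Let $n_0$ be the least integer $n\ge 2$ with $h(n)\ge nd+1-g$. As $g\to \infty$ we have $n_0\to \infty$, and $d=(1+o(1))h(n)/n$ for $n\in \{n_0-1,n_0\}$.

It is enough to prove that $A_n\to H^0(L^{\otimes n})$ has rank at least $\min \{h(n),nd+1-g\}$ for these two values of $n$. Indeed, injectivity passes to lower degrees because $S$ is integral. Surjectivity passes to higher degrees by the base point free pencil trick. Fix one of the two values.

\quad (b) Let $M\ge M_0$ be a constant, to be chosen below. Define $D$ and $N_0$ as in Lemma \ref{e9}. By (\ref{eq1}) we have $s+\lfloor \rho /a\rfloor =d/a+O(1)$. Set
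$$s':=\max \{0,s-\gamma N_0\},\quad t':=\max \{0,\lfloor \rho /a\rfloor -\gamma N_0\},\quad N:=\Big\lfloor \frac{s'+t'}{M+2}\Big\rfloor .$$
If $M$ is large, then $N\ge d/(2D)$ for all large $g$. Since $\lfloor s'/N\rfloor +\lfloor t'/N\rfloor \ge M$, we can write $M=M_1+M_2$ with $0\le NM_1\le s'$ and $0\le NM_2\le t'$. We use the type with $M_1$ entries $a+2$ and $M_2$ entries $a+1$.

Let $Y$ be general in $\WW(s-NM_1,\rho -aNM_2)$. If $M_1>0$, then $s-NM_1\ge \gamma N_0$. If $M_1=0$, then $\rho -aNM_2\ge a\gamma N_0$. In both cases Lemma \ref{e3} shows that this family passes through $N_0$ general frames of size $f_1$. Moreover, for large $g$,
$$\deg Y=d-aNM\le 2a\gamma N_0+2aN+O(1)\le (14\gamma +3)\,d/M .$$
Recall that $d=(1+o(1))h(n)/n$. By Lemma \ref{e7} we may therefore fix $M$ so large that $\mathrm{reg}(Y)\le \epsilon n$ and $\chi (\OO_Y(n))\le \epsilon h(n)$ for all large $g$. There are only $M+1$ types of length $M$. So Lemma \ref{e9} applies for all large $g$.

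\quad (c) Set $V:=V_n/\sn{Y}_n$ and $v:=\dim V$. Set $b:=\chi (\OO_B(n))-f_1$ for an embedded chain $B$. Then $b=O(n)$ and
$$nd+1-g=\chi (\OO_Y(n))+Nb,\qquad h(n)=\chi (\OO_Y(n))+v .$$
The integer $N$ grows like $n^{\sigma -1}$, and $\sigma \ge 4$. Hence we may assume $N\ge 4(b+1)^2$.

Take $N$ general pairs $B_i^-\subset B_i^+$ built on frames on $Y$. Let $B_i$ be a general scheme strictly between $B_i^-$ and $B_i^+$. By Lemma \ref{e4} each $\sn{B_i}_n$ is a limit of spans of embedded chains on the same frame. By Lemma \ref{e3} the union of $Y$ and $N$ such chains belongs to $\WW(s,\rho )$. By semicontinuity it is enough to show that the spaces $\sn{B_i}_n$ span a subspace of $V$ of dimension at least $\min \{Nb,v\}$.

For $J\subseteq \{1,\dots ,N\}$ consider the span in $V$ of the $B_i^+$ with $i\in J$ and the $B_i^-$ with $i\notin J$. Its dimension is a submodular function of $J$. By generality it depends only on $j=\sharp (J)$. So it is a concave function $\omega (j)$.

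Rado's theorem (\cite{ra}) implies that general vectors, one from each of $N$ subspaces $U_i$, span a space of dimension $\min_J\{\dim \sum_{i\in J}U_i+N-\sharp (J)\}$. Apply it to the images of the spaces $\sn{B_i^+}_n$ in the quotient of $V$ by the span of all the $B_i^-$. The dimension we want is
$$\min_{0\le j\le N}\{\omega (j)+N-j\}=\min \{\omega (0)+N,\ \omega (N)\}.$$

By Lemma \ref{e9}, the schemes $B^-$ and $B^+$ give semistable families of subspaces of dimensions $b-1$ and $b+1$. Lemma \ref{e5} gives
$$\omega (0)+N\ge \min \{Nb,\ v-2(b-1)^2+N\}\ge \min \{Nb,v\}.$$
If $Nb\le v-2(b+1)^2$, the same lemma gives $\omega (N)\ge Nb$. Otherwise $N(b+1)\ge v+2(b+1)^2$, and it gives $\omega (N)=v$. This proves (i) for each fixed $k$.

\quad (d) Assume $\ell =0$, so that $\PP(F)=\PP^1\times \PP^r$ and $k\ge r+1$. Attach to a general good curve the section $\PP^1\times \{Q\}$ through one of its general points. This changes neither the genus, nor the image in $\PP^r$, nor $H^0(\OO(1))$. The bundle $T$ is trivial on the section, so $H^1(T)$ still vanishes.

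Smoothing the node of the cover, we get good curves of degree $k+1$ over $\PP^1$ with the same $(s,\rho )$. By Lemma \ref{e1} and semicontinuity, the result for $k$ implies the result for $k+1$. Every $s\ge 0$ already occurs for $k=r+2$. Hence the cases $k=r+1$ and $k=r+2$ give a value of $g_0$ which works for all $k$.

\quad (e) Assume $\ell =1$ and $a\ge 2$. Now $d\ge 2g/3$. The line bundle $L\otimes \pi^*\OO(-1)$ has a non-zero section. Its divisor $Z$ has degree $d-k$, and two independent linear forms vanish on $Z$. So forms of degree $n$ restrict to a subspace of $H^0(\OO_Z(n))$ of dimension at most $\binom{n+r-2}{r-2}$.

Let $n$ be the least integer at least $4$ with $\binom{n+r}{r}>nd+1-g$. Then $A_n\to H^0(L^{\otimes n})$ is not injective, and $n=O(d^{1/(r-1)})$. Hence $\binom{n+r-2}{r-2}<d-k$ for large $g$. Since $h^1(L^{\otimes n}(-Z))=0$, the map $H^0(L^{\otimes n})\to H^0(\OO_Z(n))$ is surjective. Therefore $A_n\to H^0(L^{\otimes n})$ is not surjective either.\qed

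\end{document}
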